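\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\opt}{\textsl{opt}}
\newcommand{\lp}{\textsl{lp}}
\newcommand{\cost}{\textup{cost}}
\newcommand{\hc}{\hat{c}}

\begin{document}

\title{A Short Proof of the $\frac53$-Approximation for\\ the Matching Augmentation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matching augmentation problem (MAP) asks for a cheapest 2-edge connected
spanning subgraph of a multi-graph in which the edges of a matching are free
and all other edges cost one. Cheriyan, Cummings, Dippel and Zhu showed how to
find a solution of cost at most $\max(\opt,\frac53\opt-2)$ in polynomial time.

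We give a short, self-contained proof of their theorem. It is an induction that
contracts one small or cyclic subgraph at a time, with no 2-edge cover, bridge
covering or gluing. The same proof bounds the integrality ratio of the cut LP
for MAP by $\frac53$; the best previous bound we know of is $\frac{59}{33}$.
\end{abstract}

\section{Introduction}\label{s:intro}

A basic task in network design is to buy a cheap network that stays connected
when any one edge fails. Formally, we are given a graph with nonnegative edge
costs, and we seek a 2-edge connected spanning subgraph (2-ECSS) of minimum
cost. For general costs, the approximation guarantee of~2 of Khuller and
Vishkin~\cite{KV94} has not been improved.

\subsection{FAP, TAP and MAP}

Much of the progress concerns costs in $\{0,1\}$. This case is known as the
\emph{Forest Augmentation Problem} (FAP), and it admits guarantees slightly
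below~2~\cite{GJT22,Hom25}. In the \emph{Tree Augmentation Problem} (TAP) the
free edges form a spanning tree. In the \emph{Matching Augmentation Problem}
(MAP), the subject of this paper, they form a matching.

\subsection{Previous literature}

Cheriyan, Dippel, Grandoni, Khan and Narayan~\cite{CDGKN20} gave a
$\frac74$-approximation for MAP. Cheriyan, Cummings, Dippel and
Zhu~\cite{CCDZ23} improved it to $\frac53$. Their algorithm first removes seven
kinds of obstructions. It then computes a minimum-cost 2-edge cover, covers its
bridges, and glues its components together, and each of the last two steps has
its own credit invariant. Garg, Hommelsheim and Megow~\cite{GHM23} reached
$\frac{13}{8}$, still the best guarantee known, by extending this framework
with more obstructions and a further lower bound.

Bamas, Drygala and Svensson~\cite{BDS22} proposed a much simpler algorithm, a
depth-first search guided by the cut LP. The best analysis of it, by Alimi and
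M\"omke~\cite{AM26}, gives $\frac{59}{33}\approx1.788$ relative to the LP, so
it does not recover the theorem of~\cite{CCDZ23}.

\subsection{Our results and techniques}

We prove the guarantee $\max(\opt,\frac53\opt-2)$ of~\cite{CCDZ23}, and we show
that the solution also costs at most $\frac53$ times the value of the cut LP;
see Theorem~\ref{thm:map}. We do not match the ratio of~\cite{GHM23}. The
algorithm computes no matching and solves no LP, and the proof uses only
elementary facts on connectivity.

Give weight one to each node that meets a free edge, and weight two to each
other node. In MAP the total weight is at most $2\,\opt$. So it suffices to find
a solution of cost at most
\[
 \tfrac23\,(\text{total weight})+\tfrac13\,\opt .
\]
We do this by repeatedly buying a subgraph and contracting it, in such a way
that this expression drops by at least the price paid. Typically, we grow a
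path until it gets stuck, and close a cycle with the longest chord from its last
node. If the cycle has cost $k$, then contracting it lowers the weight by
$2k-2$. It also lowers $\opt$ by one, since every edge at the last node
disappears. This pays for the cycle when $k\ge3$.

The main difficulty is a 4-cycle of cost two whose last node has degree two. We
replace such a node by a free edge. The free edges then no longer form a
matching, so we prove the bound for \emph{all} zero-one costs
(Theorem~\ref{thm:rooted}). This stronger statement makes the induction work.

Several ingredients come from earlier work. Approximation by cycle contraction
is due to Khuller, Raghavachari and Young~\cite{KRY95}. The closest precedent
for our analysis is the $\frac53$-approximation of Zhao, Nagamochi and
Ibaraki~\cite{ZNI03} for smallest strongly connected spanning subgraphs. They
contract cycles that hide a cut, and they combine the number of hidden cuts with
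the number of nodes. Cuts found at the dead ends of a search already serve as a
lower bound in~\cite{KV94}. Contracting a subgraph inside which every solution
must spend a lot is used in~\cite{HVV19,GHM23}. Splitting at cut nodes and
discarding parallel edges are as in~\cite{CDGKN20,CCDZ23}.

\section{Preliminaries}\label{s:prelims}

Let $G=(V,E)$ be a multi-graph without loops. Each edge is a \emph{zero-edge}
(cost zero) or a \emph{unit-edge} (cost one), and $F$ is the set of zero-edges.
We do not assume that $F$ is a matching unless we say so. A
\emph{zero-component} is a connected component of $(V,F)$, possibly a single
node. A \emph{leaf} is a node incident to exactly one zero-edge.

We write $\delta(S)$ for the set of edges with exactly one end in $S$, and $G/C$
for the graph obtained by identifying the nodes of $C$ and deleting loops. A
function applied to a set denotes the sum of its values on that set.

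\subsection{Blocks and the lower bound}

A graph is \emph{2EC} if it has at least two nodes and $|\delta(S)|\ge2$
whenever $\emptyset\ne S\subsetneq V$. The input is assumed to be 2EC, and
$\opt(G)$ is the minimum cost of a 2-ECSS. A \emph{block} is a 2EC graph without
a cut node. A graph on three or more nodes is a block if and only if it is
2-node connected.

The \emph{cut LP} minimizes $\sum_e\cost(e)x_e$ subject to $x\in[0,1]^E$ and
$x(\delta(S))\ge2$ for all $\emptyset\ne S\subsetneq V$. We work with a weaker
relaxation, in which extra copies of any edge can be bought at price one:
\[
 \lp(G):=\min\bigl\{\,y(E)\;:\;y\in\mathbb{R}_{\ge0}^E,\ \
 y(\delta(S))+|F\cap\delta(S)|\ge2\ \text{ for all }\emptyset\ne S\subsetneq V\bigr\}.
\]

\begin{lemma}\label{lem:lb}
The value of the cut LP lies between $\lp(G)$ and $\opt(G)$. Moreover,
$\lp(G)\ge|V|-|F|$.
\end{lemma}
\begin{proof}
Every 2-ECSS is feasible for the cut LP. Given a solution $x$ of the cut LP, set
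$y=x$ on unit-edges and $y=0$ on zero-edges; then $y$ is feasible and has the
same value. For the last claim, add up the constraints of all single nodes.
\end{proof}

\subsection{Weights and good subgraphs}

Let $G$ be a block with a distinguished node $r$, the \emph{root}. The
\emph{weight} of a node $v$ is $w(v):=1$ if $v\ne r$ and $v$ is incident to a
zero-edge, and $w(v):=2$ otherwise.

Let $C$ be a 2EC subgraph of $G$, and write $w(C)$ for $w(V(C))$. If
$r\notin V(C)$, then the component of $G-V(C)$ that contains $r$ is the
\emph{root side} of $C$; otherwise the root side is empty. We say that $C$
\emph{encloses} a set $S\subsetneq V(C)$ if all neighbours of $S$ lie in $V(C)$.
Define
\begin{itemize}
\item $\beta(C):=1$ if a zero-edge joins $C$ to its root side, and
 $\beta(C):=0$ otherwise;
\item $\gamma(C):=2$ if $C$ encloses a zero-component, $\gamma(C):=1$ if it
 encloses a leaf but no zero-component, and $\gamma(C):=0$ otherwise;
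\item the \emph{surplus} $\sigma(C):=w(C)-2\,\cost(C)+\beta(C)$.
\end{itemize}

\begin{defn}\label{d:good}
A 2EC subgraph $C$ is \emph{good} if $\cost(C)+\gamma(C)+2\sigma(C)\ge4$.
\end{defn}

Goodness can be tested in polynomial time. If $C$ is a cycle of cost $k\ge1$,
then deleting its unit-edges leaves $k$ paths of zero-edges, its \emph{pieces},
and
\begin{equation}\label{eq:pieces}
 \sigma(C)=\beta(C)+\sum_{\text{pieces }Q}\bigl(w(Q)-2\bigr).
\end{equation}
A term of this sum is negative only if the piece is a single node of weight one.

\section{Outline of the algorithm}\label{s:algo}

The algorithm is recursive. Its input is a block $G$ with root $r$, and it
applies the first step that is possible.

\medskip\noindent
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm}:
\begin{itemize}
\item[(0)] If $G$ has two nodes, return two cheapest edges.
\item[(1)] If a unit-edge is parallel to another edge, delete it and recurse.
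\item[(2)] If a node $v\ne r$ has degree two, replace $v$ and its two edges by
 one zero-edge and recurse. Put the two edges of $v$ in place of the new edge.
\item[(3)] Find a good subgraph $C$ (Section~\ref{s:find}). Recurse on each
 block of $G/C$, and return the union of $C$ and the solutions obtained.
\end{itemize}
\end{minipage}}
\medskip

The following two theorems are proved in Section~\ref{s:proofs}.

\begin{theorem}\label{thm:rooted}
Let $G$ be a block with root $r$ and arbitrary zero-one costs. The algorithm
runs in polynomial time and returns a 2-ECSS $H$ with
\begin{equation}\label{eq:main}
 3\,\cost(H)\le 2\,w(V-r)+\lp(G).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:map}
Given an instance $G$ of MAP, one can find in polynomial time a 2-ECSS $H$ with
\[
 \cost(H)\le\max\bigl(\opt(G),\ \tfrac53\opt(G)-2\bigr)
 \qquad\text{and}\qquad \cost(H)\le\tfrac53\lp(G).
\]
In particular, the cut LP for MAP has integrality ratio at most $\frac53$.
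\end{theorem}

\section{Pre-processing and contraction}\label{s:reduce}

Call a 2-ECSS of a rooted block \emph{cheap} if it satisfies~\eqref{eq:main}.
We show that each step returns a cheap solution, provided that its recursive
calls do.

\begin{lemma}\label{lem:pre}
Step~(0) returns a cheap solution. Steps~(1) and~(2) recurse on a block, with
the same root, and they turn a cheap solution of that block into a cheap
solution of $G$.
\end{lemma}
\begin{proof}
In step~(0), let $V=\{r,v\}$. The solution has cost $c=\max(0,2-|F|)$, and both
$w(v)$ and $\lp(G)$ are at least $c$. This gives~\eqref{eq:main}.

In the other steps $G$ is 2-node connected. Step~(1) preserves this property and
all weights. It does not increase $\lp$, because the $y$-value of the deleted
edge can be moved to a parallel edge.

In step~(2), let the edges at $v$ be $va$ and $vb$, and let $c$ be their total
cost. Then $a\ne b$, and $w(v)\ge c$. Let $G'$ be the new graph. It is a block,
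since $G$ is a subdivision of it. No weight goes up, so the total weight drops
by at least $c$.

We claim that $\lp(G')\le\lp(G)-c$. Take an optimal $y$ for $G$, and call
$y_e+1-\cost(e)$ the \emph{capacity} of an edge $e$. The constraints say that
every cut has capacity at least two. Let $p\le q$ be the capacities of the two
edges at $v$, so $p+q\ge2$. Give the new zero-edge the value $\max(0,p-1)$, so
that its capacity is at least $p$, and keep all other values. This is feasible
for $G'$, because each cut of $G'$ has at least the capacity of the cut of $G$
obtained by placing $v$ on the cheaper side. The objective drops by
$(p+q-2+c)-\max(0,p-1)\ge c$, which proves the claim.

Thus the right-hand side of~\eqref{eq:main} drops by at least $3c$. We may
assume that the solution for $G'$ contains the new edge, as it is free.
Subdividing that edge gives a 2-ECSS of $G$ and adds $c$ to the cost.
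\end{proof}

For step~(3), let $\hc$ be the contracted node, and let $D_1,\dots,D_p$ be the
components of $G-V(C)$, where possibly $p=0$. Let $B_i$ be the subgraph of $G/C$
induced by $D_i$ and $\hc$. The root of $B_i$ is $r$ if $r\in D_i$, and $\hc$
otherwise.

\begin{lemma}\label{lem:contract}
Each $B_i$ is a block. If $C$ is good and $H_i$ is a cheap solution of $B_i$ for
each $i$, then the edges of $C,H_1,\dots,H_p$ form a cheap solution $H$ of $G$.
\end{lemma}
\begin{proof}
Each cut of $B_i$ equals $\delta_G(S)$ for some $S\subseteq D_i$, so $B_i$ is
2EC. The graph $B_i-\hc=D_i$ is connected, and for $v\in D_i$ the graph $B_i-v$
is connected because $G-v$ is. So $B_i$ is a block. The graph $H$ is 2EC, since
a cut that splits $V(C)$ contains two edges of $C$, and any other cut contains
two edges of some $H_i$.

Nodes outside $C$ keep their weights. If $r\notin V(C)$, then $\hc$ is a
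non-root node in exactly one block, where its weight is $2-\beta(C)$. If
$r\in V(C)$, then $\hc$ is the root of every block, and $w(r)=2$, $\beta(C)=0$.
In both cases, the weights of the non-root nodes of the blocks add up to
\[
 w(V-r)-w(C)+2-\beta(C).
\]
An optimal $y$ for $G$ restricts to a feasible solution for each $B_i$. The
edges with both ends in $V(C)$ lie in no $B_i$. Their total $y$-value is at
least $\gamma(C)$, by the constraint for the enclosed zero-component or leaf.
Hence $\sum_i\lp(B_i)\le\lp(G)-\gamma(C)$. Adding up~\eqref{eq:main} over the
blocks, we get
\begin{align*}
 3\,\cost(H)
 &\le 3\,\cost(C)+2\bigl(w(V-r)-w(C)+2-\beta(C)\bigr)+\lp(G)-\gamma(C)\\
 &= 2\,w(V-r)+\lp(G)+\bigl(4-\cost(C)-\gamma(C)-2\sigma(C)\bigr).
\end{align*}
The last term is at most zero, because $C$ is good.
\end{proof}

\section{Finding a good subgraph}\label{s:find}

This section proves the following result.

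\begin{proposition}\label{prop:find}
If none of steps (0)--(2) applies to a rooted block $G$, then $G$ has a good
subgraph, and one can be found in polynomial time.
\end{proposition}

We name polynomially many candidate subgraphs below, and the algorithm tests
each of them. So we \emph{assume that no candidate is good}, and derive a
contradiction.

A cycle of zero-edges, even one of length two, has surplus at least two and is
good. Thus $F$ is a forest, and we refer to the zero-components as \emph{trees}.
Since steps (0)--(2) do not apply, $G$ is simple and 2-node connected, and every
node other than $r$ has at least three neighbours.

\subsection{Chains}

We grow a path through the trees. It normally starts at $r$, but one
configuration, shown in Figure~\ref{f:twin}, requires a different start.

\begin{defn}\label{d:twin}
A \emph{twin cycle} is a 4-cycle $T=a,u,b,v,a$ avoiding $r$ such that $bu$ and
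$bv$ are zero-edges, $a$ and $b$ lie in different trees, the neighbours of $u$
are exactly $a,b,v$, and the neighbours of $v$ are exactly $a,b,u$. We denote by
$X(T)$ the set of nodes of $G-\{a,b\}$ outside the component that contains $r$.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  nd/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5mm}]
 \node[draw,rounded corners,minimum width=3cm,minimum height=7mm] (R) at (0,1.9) {$R\ni r$};
 \node[draw,rounded corners,minimum width=3cm,minimum height=7mm] (Y) at (0,-1.9) {$X(T)-\{u,v\}$};
 \node[nd] (a) at (-2.6,0) {$a$};
 \node[nd] (b) at (2.6,0) {$b$};
 \node[nd] (u) at (0,0.65) {$u$};
 \node[nd] (v) at (0,-0.65) {$v$};
 \draw[thick] (a)--(u) (a)--(v) (u)--(v) (a)--(R) (b)--(R) (b)--(Y);
 \draw[thick,dashed] (b)--(u) (b)--(v) (a)--(Y);
\end{tikzpicture}
\caption{A twin cycle that is not good. Zero-edges are dashed.}\label{f:twin}
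\end{figure}

If $G$ has a twin cycle, we fix one, $T=a,u,b,v,a$, with $|X(T)|$ minimum, and
we let $R$ be its root side. Then $V$ is partitioned into $R$, $\{a,b\}$ and
$X(T)$, and $u,v\in X(T)$. Both $a$ and $b$ have a neighbour in $R$, because $G$
has no cut node. The cycle $T$ has cost two and encloses the leaf $u$. As $T$ is
not good, $\sigma(T)\le0$, and so $w(a)=1$ and $\beta(T)=0$. In other words,
\emph{the tree of $a$ has at least two nodes, and no zero-edge leaves $R$}.

\begin{defn}\label{d:chain}
A \emph{chain} is a path $P$ of $G$ with the following properties.
\begin{itemize}
\item It starts at $r$ if $G$ has no twin cycle. Otherwise, its first two nodes
 are $b,u$.
\item It visits distinct trees $K_0,\dots,K_m$ in this order, and it crosses
 $K_j$ along the tree path from a node $s_j$, the \emph{entry}, to a node $t_j$,
 the \emph{exit}.
\item If $K_j$ has at least two nodes, then $t_j$ is a leaf other than $s_j$.
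\end{itemize}
We call $t_m$ the \emph{end} of $P$. A \emph{variant} of $P$ is a chain that
visits the same trees and, if $m\ge1$, agrees with $P$ up to $t_{m-1}$.
\end{defn}

\begin{lemma}\label{lem:chain}
Let $P$ be a chain.
\begin{itemize}
\item[(i)] If $G$ has a twin cycle, then no $K_j$ meets $R$. Moreover, $s_1=a$
 if $m\ge1$, and $K_j\subseteq X(T)$ for $j\ge2$.
\item[(ii)] Let $C$ be a 2EC subgraph with nodes in $K_0\cup\dots\cup K_m$, and
 let $x$ be the first node of $P$ in $C$. Then all nodes of $P$ before $x$ lie
 on the root side of $C$. In particular, $\beta(C)=1$ if $x$ is an exit of
 weight one.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $u$ is a leaf whose only neighbour outside $K_0$ is $a$, we have
$t_0=u$ and $s_1=a$. No zero-edge leaves $R$, so $K_0$ and $K_1$ avoid $R$. The
tree $K_1$ has at least two nodes, so $t_1\ne a$, and thus $t_1\in X(T)$. Nodes
of $X(T)$ have no neighbours in $R$, and the later trees contain neither $a$ nor
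$b$. By induction, these trees lie in $X(T)$.

(ii) The first claim is clear if $P$ starts at $r$. Otherwise $C$ avoids $R$
by~(i), and $P$ starts at $b$, which has a neighbour in the connected set $R$.
For the second claim, an exit of weight one lies in a tree with at least two
nodes, so it is joined to its predecessor on $P$ by a zero-edge.
\end{proof}

Start with a chain that visits only $K_0$. As long as the end of some variant
has a neighbour in an unvisited tree, extend that variant through this tree.
This is always possible, since a tree with at least two nodes has two leaves.
Each round examines at most $|V|^2$ variants and increases $m$. Let $P$ be the
final chain. Then \emph{the end of every variant of $P$ has all its neighbours
in $K_0\cup\dots\cup K_m$}. Note that $r\in K_m$ holds exactly when $m=0$, and
that $s_m=r$ in that case.

\subsection{Closing a chain}

Let $z$ be the end of a variant, and let $zx$ be an edge not on that variant,
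with $x\in K_j$ and $j<m$. Let $C(z,x)$ be the cycle that follows $K_j$ from $x$
to $t_j$, follows the variant from $t_j$ to $z$, and returns along $zx$.

\begin{lemma}\label{lem:close}
The cycle $C(z,x)$ has cost $m-j+1\ge2$ and nonnegative surplus. It is good if
one of its pieces has three or more nodes.
\end{lemma}
\begin{proof}
The cycle has one piece in each of $K_j,\dots,K_m$. By the definition of a
chain, the pieces in $K_{j+1},\dots,K_m$ have weight at least two. If the piece
in $K_j$ has weight one, then it is just $t_j$, and $\beta=1$ by
Lemma~\ref{lem:chain}(ii). So~\eqref{eq:pieces} gives $\sigma\ge0$. A piece with
three or more nodes raises this to $\sigma\ge1$, and then
$\cost+2\sigma\ge4$.
\end{proof}

Since none of these cycles is good, the end $z$ of every variant satisfies:
\begin{itemize}
\item[(A)] For $j<m$, the only possible neighbours of $z$ in $K_j$ are $t_j$ and
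 its unique neighbour in the tree $K_j$. Both lie on $P$.
\item[(B)] If the variant has three or more nodes in $K_m$, then all neighbours
 of $z$ lie in $K_m$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
Write $K=K_m$ and $s=s_m$. The words ``first'' and ``last'' refer to the order
along $P$. There are four cases, according to the shape of $K$.

\medskip\noindent\textbf{Case 1: $K=\{s\}$.}
All neighbours of $s$ lie in earlier trees, so $m\ge1$ and $s\ne r$. By~(A) they
lie on $P$. Let $x$ be the first of them; as there are at least three,
$x\ne t_{m-1}$. The cycle $C(s,x)$ encloses the tree $K$. It has $\cost\ge2$,
$\gamma=2$ and $\sigma\ge0$, so it is good.

\medskip\noindent\textbf{Case 2: $K=\{s,z\}$.}
The end $z$ has at least two neighbours outside $K$, and by~(A) they lie on $P$.
Let $x$ be the first of them. The cycle $C(z,x)$ encloses the leaf $z$, so it is
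good if its cost is at least three. Hence $x\in K_{m-1}$, and by~(A) the
neighbours of $z$ outside $K$ are exactly $x$ and $t_{m-1}$.

Thus there is a variant that enters $K$ at $z$ and ends at $s$. The same
argument shows that the neighbours of $s$ outside $K$ are exactly $x$ and
$t_{m-1}$. So $C(z,x)$ encloses $K$. It has $\cost=2$, $\gamma=2$ and
$\sigma\ge0$, so it is good.

\medskip\noindent\textbf{Case 3: some leaf $z$ of $K$ has distance at least two
from $s$ in $K$.}
Consider the variant that enters $K$ at $s$ and ends at $z$. By~(B), all
neighbours of $z$ lie in $K$. At least two unit-edges are incident to $z$, so
there is one, $zx$, with $x\ne s$. Together with a path of $K$, it forms a cycle
$C$ of cost one.

If $C$ has four or more nodes, then $\sigma(C)\ge2$. Otherwise $C$ consists of
$x$, $z$ and the neighbour of $z$ in the tree $K$, and none of these is $s$.
Then the variant first reaches $C$ by a zero-edge, so $\beta(C)=1$ by
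Lemma~\ref{lem:chain}(ii), and again $\sigma(C)\ge2$. In both cases $C$ is good.

\medskip\noindent\textbf{Case 4: $K$ is a star with centre $s$ and at least two
leaves.}
Every leaf of $K$ is the end of a variant. If $m=0$, then the leaves have no
neighbours outside $K$, so two of them are adjacent. They form a triangle with
$s=r$ of cost one and weight four, which is good.

So $m\ge1$. As $s$ is not a cut node, some leaf of $K$ has a neighbour outside
$K$, and by~(A) all such neighbours lie on $P$. Let $h$ be the first of them,
taken over all leaves. Let $z$ be a leaf of $K$ adjacent to $h$, and let $q$ be
any other leaf of $K$.

Suppose that $q$ is adjacent to a leaf $q'\ne z$ of $K$. By
Lemma~\ref{lem:chain}(ii), $h$ lies on the root side of the triangle $s,q,q'$,
and hence so does $z$. The zero-edge $sz$ gives $\beta=1$. So this triangle has
surplus two and is good.

Therefore $q$ has no neighbours in $K$ except $s$ and possibly $z$, and so it
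has a neighbour outside $K$. Let $\ell$ be the last such neighbour. Let $C$ be
the cycle that follows $P$ from $h$ to $\ell$ and returns through $q,s,z$. It
encloses the leaf $q$, so $\gamma(C)\ge1$. Its piece $q,s,z$ contributes $+1$
to~\eqref{eq:pieces}.
\begin{itemize}
\item Suppose that $h$ and $\ell$ lie in different trees, so $\cost(C)\ge3$. The
 piece containing $\ell$ contributes at least $-1$. If the piece containing $h$
 contributes $-1$, then $\beta(C)=1$ by Lemma~\ref{lem:chain}(ii). No other
 piece contributes a negative amount. So $\sigma(C)\ge0$, and $C$ is good.
\item Suppose that $h$ and $\ell$ lie in the same tree, and that the piece
 containing them has weight at least two. Then $\cost(C)=2$ and
 $\sigma(C)\ge1$, and $C$ is good.
\end{itemize}
The remaining possibility is $\ell=h\ne r$. Then the neighbours of $q$ are
exactly $h,s,z$. Since $q$ is adjacent to $h$, we may exchange the roles of $z$
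and $q$, and we find that the neighbours of $z$ are exactly $h,s,q$. Thus
$T'=h,z,s,q,h$ is a twin cycle. In particular, $T$ is defined and
Lemma~\ref{lem:chain}(i) applies.

If $m=1$, then $s=a$. The union of $T$ and the triangle $a,z,q$ is 2EC. It has
cost three and weight six, and it encloses the leaf $u$, so it is good.

If $m\ge2$, then $s\in X(T)$ and $h\notin R$. The set $(R\cup\{a,b\})-h$ induces
a connected subgraph that contains $r$ and avoids $h$ and $s$. Hence
$X(T')\subseteq X(T)-s$, which contradicts the choice of $T$.

\medskip
Every case ends in a contradiction, so one of the candidates is good.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
By Proposition~\ref{prop:find}, one of the steps can always be carried out in
polynomial time. The instances on which a step recurses have, in total, fewer
edges than $G$, so there are at most $|E|$ calls. The bound~\eqref{eq:main}
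follows by induction from Lemmas~\ref{lem:pre} and~\ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
First let $G$ be a block, and put $N:=|V|-|F|$. Since $F$ is a matching,
$w(V-r)\le2N-1$ for any root $r$. So Theorem~\ref{thm:rooted} gives a solution
$H$ with
\begin{equation}\label{eq:N}
 3\,\cost(H)\le4N-2+\lp(G).
\end{equation}
By Lemma~\ref{lem:lb}, $N\le\lp(G)\le\opt(G)$. Therefore
$\cost(H)\le\frac53\lp(G)-\frac23$, which already proves the approximation
ratio.

It remains to obtain the additive term. Write $\opt=\opt(G)$. If $\opt\le2$,
then $3\,\cost(H)\le5\,\opt-2<3(\opt+1)$, so $H$ is optimal. If $\opt\ge N+1$,
then~\eqref{eq:N} gives $3\,\cost(H)\le5\,\opt-6$.

Suppose that $\opt=N\ge3$. An optimal solution, with all of $F$ added, has $|V|$
edges. It is therefore a Hamiltonian cycle with $N$ pieces. Let $Q$ be a subpath
formed by three consecutive pieces and the two unit-edges between them. Let
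$G_Q$ be obtained from $G$ by deleting the inner nodes of $Q$ and joining its
ends by a new zero-edge. Then $G_Q$ is an instance of MAP with $N-2$
zero-components, and it has a spanning cycle of cost $N-2$. In particular it is
a block, and~\eqref{eq:N} gives a solution $H'$ of $G_Q$ with
$3\,\cost(H')\le5(N-2)-2$. We may assume that $H'$ contains the new edge.
Replacing this edge by $Q$ gives a 2-ECSS of $G$ of cost
$\cost(H')+2\le\frac53\opt-2$.

The algorithm does not know $Q$. It tries every path $Q$ with at most five edges
for which $G_Q$ is a block, and it returns the cheapest of the resulting
solutions and $H$. This solution satisfies both bounds of the theorem.

For a general instance, solve each block of $G$ separately and take the union.
The blocks are instances of MAP, they partition $E$, and each cut of a block is
a cut of $G$. So the union is a 2-ECSS, the $\opt$-values of the blocks add up
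to $\opt(G)$, and their $\lp$-values add up to at most $\lp(G)$. Finally,
$f(t)=\max(t,\frac53t-2)$ is convex with $f(0)=0$, so $f(t)+f(t')\le f(t+t')$
for $t,t'\ge0$. Both bounds therefore carry over to $G$, and the claim on the
cut LP follows from Lemma~\ref{lem:lb}.
\end{proof}

\end{document}
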